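# Tight Query Bounds for Constant Distortion in Voting using Randomized Threshold Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider elections in which $n$ agents rank $m$ alternatives, and a mechanism that seeks high social welfare may ask a few questions about the values behind the rankings. For deterministic mechanisms, $\Theta(\log m)$ queries per agent are necessary and sufficient for constant distortion. This leaves open whether randomization saves queries, and whether the number of queries has to depend on $m$ at all. We show that, for every fixed $\epsilon>0$, a randomized mechanism can achieve distortion $2+\epsilon$ with $O(\log n)$ queries to each agent, however large $m$ is. The same distortion can be achieved with $O(\log\log m)$ queries per agent on average, however large $n$ is. Apart from one value query per agent, both mechanisms ask only yes/no threshold queries. Both bounds are optimal for every constant distortion above 2, and neither is attainable for any constant distortion below 2. Our results concern the number of queries, not running time.

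## 1 Introduction

Many collective decisions come down to choosing one of $m$ alternatives on behalf of $n$ agents. The alternatives may be a handful of candidates. They may also be timetables, divisions of a set of goods, or partitions of the agents into teams, in which case $m$ is enormous compared to $n$.

The agents are usually asked to rank the alternatives, and rankings do not determine which alternative has the largest total value. Consider Table 1. The rankings are the same for every $x\in(0,1)$, but the total value of $b$ ranges from about 1 to about 3, while that of $a$ is 2. Very little extra information is needed here: it is enough to ask agent 1 whether $b$ is worth at least $1/2$ to her.

| | $a$ | $b$ | $c$ |
|---|---|---|---|
| agent 1 | 1 | $x$ | 0 |
| agent 2 | 1 | $x$ | 0 |
| agent 3 | 0 | 1 | 0.1 |

*Table 1: The rankings do not identify the best alternative, but one threshold query does.*

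The worst-case ratio between the optimal welfare and the welfare a mechanism obtains is its *distortion* [PR06]. Amanatidis et al. [ABFV21] asked how many queries, on top of the rankings, make the distortion constant, and showed that $O(\log^2 m)$ per agent suffice. Amanatidis, Filos-Ratsikas and Voudouris [AFV26] recently reduced this to $O(\log m)$, which is optimal for deterministic mechanisms [CF24].

Two questions remain. The first is whether randomization saves queries in voting. In one-sided matching it does not reduce the number of queries per agent that constant distortion requires [AFV26]. The second is whether the cost must grow with $m$. With a fixed number $\lambda$ of queries per agent, one can achieve distortion $O(\min\{n,m\}^{1/\lambda})$ [ES25], which is bounded in terms of $n$ alone. To our knowledge, however, all earlier query bounds for constant distortion grow with $m$.

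We approach both questions through the threshold queries of Ma, Menon and Larson [MML21], who used them in one-sided matching. Their idea is that, once a ranking is known, one bit about one object speaks for a whole part of the ranking. An agent is then described well enough by the positions at which her values cross a few geometrically spaced thresholds. Their adaptive algorithm finds these positions by binary search. We do not try to find them. Instead, we repeatedly *guess* all of them, and use one threshold query per agent to test whether a guessed position is too early. We show that the guesses soon reach each true position about half of the time, and that this is enough to secure half of the optimal welfare.

### 1.1 Our contributions

| Measure of cost | Constant distortion $1<D<2$ | Constant distortion $D>2$ |
|---|---|---|
| Maximum per agent, in terms of $n$ alone, randomized | no finite bound [Thm. 13] | $\Theta(\log n)$ [Thms. 4, 10] |
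| Average per agent, in terms of $m$ alone, randomized | $\Theta(\log m)$ [Thm. 13] | $\Theta(\log\log m)$ [Thms. 8, 10] |
| Average per agent, in terms of $m$ alone, deterministic | $\Theta(\log m)$ [Thm. 12] | $\Theta(\log m)$ [Thm. 12] |

*Table 2: The number of queries needed for distortion $D$. The $O(\log m)$ upper bounds are from [AFV26]. All lower bounds hold for value queries.*

Our results, summarized in Table 2, are for unrestricted nonnegative values.

- We first show that $O(\log n)$ queries to each agent give distortion $2+\epsilon$. Since $m$ plays no role, the bound applies to every finite allocation or coalition problem in which agents rank what they may receive.

- We then show that $O(n\log\log m)$ queries in total give distortion $2+\epsilon$. This bound holds in every execution, and all but $n/\log m$ of the agents answer $O(\log\log m)$ queries. Deterministic mechanisms can need $\Omega(n\log m)$ queries, so randomization reduces the average cost exponentially.

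- Finally, we prove matching lower bounds. For every constant $D>2$ and all sufficiently large $n\le\sqrt m$, the total number of queries needed by randomized mechanisms is
$$\Theta\big(n\log\min\{n,\log m\}\big).$$
For every constant $D<2$, already two agents require $\Omega(\log m)$ queries.

We do not determine the *maximum* number of queries per agent as a function of $m$ alone. For randomized mechanisms and $D>2$, it lies between $\Omega(\log\log m)$ and $O(\log m)$. Also, our mechanisms are obtained from the minimax theorem, and we do not claim that they run in polynomial time.

### 1.2 Related work

Distortion was introduced by Procaccia and Rosenschein [PR06]. Value queries were added by Amanatidis et al. for voting [ABFV21] and for matching [ABFV22], and mechanisms with a constant number of queries were studied in [ABFV24, ES25]. Caragiannis and Fehrs [CF24] gave a randomized voting mechanism with $O(\log m)$ queries per agent and distortion $O(\log m)$. Bhaskar, Kumar and Pyne [BKP26] count the total number of queries, as we do in Section 3.2. They assume unit-sum values and many more agents than alternatives, and obtain a bound of $\tilde\Theta(m)$.

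The closest work is [AFV26]. Its deterministic voting mechanism achieves distortion $1+\epsilon$ with $O(\log m)$ value queries per agent. Our first mechanism asks each agent asymptotically fewer queries whenever $n=m^{o(1)}$, and Theorem 13 shows that the larger constant is unavoidable for a bound that does not depend on $m$. That paper also shows that randomized mechanisms for one-sided matching need $\Omega(\log n)$ queries per agent for constant distortion. Viewing matchings as alternatives, this already gives the $\Omega(\log n)$ bound in the first row of Table 2. Theorem 10 adds a bound on the total number of queries that is tight throughout the range $n\le\sqrt m$.

Several of our tools are borrowed. Geometric rounding, and the split of the welfare into high and low values, follow [ABFV21, MML21]. Drawing guesses from a posterior distribution goes back to Thompson [Tho33], and passing from known priors to worst-case inputs is Yao's principle [Yao77]. The symmetry between two independent draws is the argument behind maximal and stable lotteries [Fis84, CJMW20]. Using a no-regret learner to turn a guarantee on average into a guarantee for every coordinate is familiar from boosting [FS96], and the learner we use is due to Audibert and Bubeck [AB09]. Our lower bounds use geometric levels as in [ABFV21, CF24, AFV26], together with the fact that codes of large dual distance are hard to test [BHR05].

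## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $\log$ denotes the base-2 logarithm. There is a set $[n]$ of $n\ge2$ agents and a set $A$ of $m\ge4$ alternatives. Agent $i$ has a strict ranking $\succ_i$ of $A$ and a valuation $v_i\colon A\to\mathbb R_{\ge0}$, where $a\succ_i b$ implies $v_i(a)\ge v_i(b)$. For a profile $v=(v_1,\dots,v_n)$, let
$$\mathrm{SW}(a\mid v)=\sum_i v_i(a),\qquad \mathrm{OPT}(v)=\max_{a\in A}\mathrm{SW}(a\mid v).$$
A *mechanism* receives the rankings, asks queries adaptively, and returns an alternative $\hat a$. It may randomize both its queries and its output.

**Definition 1 (queries).** A *value query* for agent $i$ and alternative $a$ returns $v_i(a)$. A *threshold query* also specifies a number $\tau$, and returns "Yes" if $v_i(a)\ge\tau$ and "No" otherwise.

**Definition 2 (distortion).** A mechanism has *distortion at most $D$* if $\mathbb E[\mathrm{SW}(\hat a\mid v)]\ge \mathrm{OPT}(v)/D$ for all rankings and all profiles $v$ consistent with them.

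### 2.1 Rounding the values

Fix $\epsilon\in(0,1]$ and let $\delta=\epsilon/42$. Our mechanisms start by asking each agent $i$ for her value $b_i$ for her top alternative. This is their only value query. If all $b_i$ are zero, then every alternative is optimal. Otherwise, we scale all values by a common factor so that $\max_i b_i=1$. Let
$$K=\left\lceil\log_{1+\delta}\frac{\min\{n,m\}}{\delta}\right\rceil,\qquad \tau_{ik}=b_i(1+\delta)^{-k}\quad(k=0,\dots,K).$$
The *rounded value* $w_i(a)$ is the largest $\tau_{ik}$ that is at most $v_i(a)$, or 0 if there is none. Let $\mathcal W$ be the finite set of rounded profiles that are possible given the rankings and the $b_i$. Every $w\in\mathcal W$ has entries in $[0,1]$ and satisfies $\mathrm{OPT}(w)\ge1$.

**Lemma 1.** *Suppose that, for all rankings, all $b_i$ as above, and all $w\in\mathcal W$, a mechanism satisfies*
$$\mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\left(\tfrac12-6\delta\right)\mathrm{OPT}(w).\tag{1}$$
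*Then its distortion is at most $2+\epsilon$.*

**Proof.** We have $v_i(a)\ge w_i(a)\ge(1-\delta)v_i(a)-\tau_{iK}$. Each $b_i$ is at most $\mathrm{OPT}(v)$, and also $\sum_i b_i\le\sum_a\mathrm{SW}(a\mid v)$. Hence $\sum_i b_i\le\min\{n,m\}\,\mathrm{OPT}(v)$, which gives $\sum_i\tau_{iK}\le\delta\,\mathrm{OPT}(v)$. So $\mathrm{OPT}(w)\ge(1-2\delta)\mathrm{OPT}(v)$. Finally, $(\frac12-6\delta)(1-2\delta)\ge\frac12-\frac\epsilon6\ge\frac1{2+\epsilon}$. ∎

From now on, agent $i$ is asked only about the thresholds $\tau_{ik}$, so her answers depend only on $w_i$. Define the *cutoff*
$$t_{ik}(w)=|\{a: w_i(a)\ge\tau_{ik}\}|\in[m].$$
The alternatives counted here form a prefix of her ranking. As in [MML21], one binary search per threshold therefore reveals all of $w_i$, using at most
$$Q=(K+1)\lceil\log m\rceil$$
queries. We call this *interviewing* agent $i$.

### 2.2 From known priors to the worst case

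A *strategy* is a deterministic decision tree that asks threshold queries at the thresholds $\tau_{ik}$ and returns an alternative. Only finitely many strategies obey a given bound on the total number of queries.

**Lemma 2.** *Let $\mathcal S$ be a finite set of strategies, let $\emptyset\ne\mathcal W'\subseteq\mathcal W$, and let $\gamma>0$. Suppose that, for every distribution $\pi$ on $\mathcal W'$, some distribution on $\mathcal S$ satisfies $\mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\gamma\,\mathbb E[\mathrm{OPT}(w)]$ when $w\sim\pi$. Then a single distribution on $\mathcal S$ satisfies $\mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\gamma\,\mathrm{OPT}(w)$ for every $w\in\mathcal W'$.*

**Proof.** Apply von Neumann's minimax theorem to the finite zero-sum game on $\mathcal S\times\mathcal W'$ with payoff $\mathrm{SW}(\hat a\mid w)-\gamma\,\mathrm{OPT}(w)$. ∎

The prior $\pi$ is thus only a device in the proofs. The final mechanisms make no distributional assumption.

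### 2.3 Choosing a threshold with bandit feedback

Consider a learner who, in each round $r\in[T]$, picks an index $k_r$ from a set of at most $J$ indices. Each index $k$ has a loss $y^r_k\in[0,1]$, and the learner sees only $y^r_{k_r}$. The losses may depend on earlier rounds and on outside randomness, but they are fixed before $k_r$ is drawn.

**Lemma 3 ([AB09]).** *There is a randomized learner such that, for every fixed index $k$,*
$$\mathbb E\Big[\sum_{r=1}^T y^r_{k_r}\Big]\le\mathbb E\Big[\sum_{r=1}^T y^r_k\Big]+\sqrt{8JT}.$$

A proof is included in Appendix A. Our bounds are tight because the last term has no $\log J$ factor.

## 3 Achieving Constant Distortion using Threshold Queries

Both of our mechanisms are built from Algorithm 1, which assumes that $w$ is drawn from a known prior $\pi$. In each round, it draws a guess for the entire profile from the current posterior. For each agent, a learner then picks one threshold. The agent is asked about the first alternative in her ranking that the guess places below this threshold. A "No" means that the guessed cutoff reaches the true one. The learner treats this as a loss, so it looks for thresholds at which the guesses fall short.

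> **Algorithm 1: guess and check**
>
> **Input:** a prior $\pi$ on $\mathcal W$, a number of rounds $T$, and parameters $\sigma,p\in[0,1)$ and $\Delta\in(0,\infty]$.
>
> 1. Let $I_i=\{k:\tau_{ik}>\sigma\}$, and call agent $i$ *active* if $I_i\neq\emptyset$. Give each active agent her own copy of the learner of Lemma 3, with index set $I_i$.
> 2. Put each agent in a set $R$ independently with probability $p$, and interview the agents in $R$.
> 3. For $r=1,\dots,T$:
>    - (a) Draw a guess $g^r$ from $\pi$ conditioned on all answers so far.
>    - (b) For each active agent $i$, let her learner pick $k\in I_i$, and let $t=t_{ik}(g^r)$. If $t<m$, ask whether she values her $(t+1)$-th alternative at $\tau_{ik}$ or more. Set $Y_i^r=0$ if she says "Yes", and $Y^r_i=1$ if she says "No" or if $t=m$. Report the loss $Y_i^r$ to her learner.
>    - (c) Interview every active agent with $\sum_{s\le r}Y_i^s<r/2-\Delta$ who has not been interviewed yet.
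> 4. Return an alternative $\hat a$ whose expected rounded welfare, conditioned on all answers, is largest.

If the answers ever contradict every profile in the support of $\pi$, the algorithm stops and returns an arbitrary alternative. This has probability zero when $w\sim\pi$, and it makes the algorithm well defined on all inputs.

### 3.1 Asking $O(\log n)$ queries per agent

**Theorem 4.** *For every $\epsilon\in(0,1]$, there is a randomized mechanism with distortion at most $2+\epsilon$ that, in every execution, asks each agent one value query and $O(\epsilon^{-3}\log(n/\epsilon))$ threshold queries.*

We first set up notation and prove three lemmas that hold for all choices of the parameters. Let $w\sim\pi$, and let $a^*$ be an optimal alternative for $w$, with ties broken in a fixed order.

Let $\mathcal F_r$ be the history before round $r$, including the algorithm's random choices, and let $\mathcal F_{T+1}$ be the final history. The algorithm's coins are independent of $w$. Hence the distribution of $w$ given $\mathcal F_r$ is $\pi$ conditioned on the answers, and so
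$$\text{given }\mathcal F_r,\text{ the profiles }w\text{ and }g^r\text{ are independent and identically distributed.}\tag{2}$$

For a profile $u$, write $u=u^H+u^L$, where $u^H$ keeps the entries larger than $\sigma$ and $u^L$ keeps the others. Let $J$ be an upper bound on all $|I_i|$, and let $\bar Y_i=\frac1T\sum_rY_i^r$.

The first lemma says that the output is at least as good as the true optimum looks under a guess.

**Lemma 5.** *For every $r\in[T]$, $\ \mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\mathbb E[\mathrm{SW}(a^*\mid g^r)]$.*

**Proof.** Let $\mu_r(a)=\mathbb E[\mathrm{SW}(a\mid w)\mid\mathcal F_r]$. Since $a^*$ is a function of $w$, (2) gives
$$\mathbb E[\mathrm{SW}(a^*\mid g^r)\mid\mathcal F_r,w]=\mu_r(a^*)\le\max_a\mu_r(a).$$
Since $\mu_r(a)=\mathbb E[\mu_{T+1}(a)\mid\mathcal F_r]$ for each $a$, we have $\mathbb E[\max_a\mu_r(a)]\le\mathbb E[\max_a\mu_{T+1}(a)]$. By step 4, the last quantity equals $\mathbb E[\mathrm{SW}(\hat a\mid w)]$. ∎

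The second lemma says that the guesses pass about half of the tests or more, whichever thresholds are tested.

**Lemma 6.** *For every active agent $i$,*
$$\Pr\Big[\,\sum_{s\le r}Y_i^s<\frac r2-\delta T\ \text{ for some }r\in[T]\Big]\le e^{-2\delta^2T}.$$

**Proof.** If the learner picks $k$ in round $r$, then $Y_i^r=1$ exactly when $t_{ik}(w)\le t_{ik}(g^r)$. Given $\mathcal F_r$, the choice of $k$ is independent of $(w,g^r)$. So (2) and symmetry give $\mathbb E[Y_i^r\mid\mathcal F_r]\ge\frac12$.

The variables $Y_i^r-\mathbb E[Y_i^r\mid\mathcal F_r]$ are martingale differences, each of which lies, given $\mathcal F_r$, in an interval of length 1. In the event above, one of their partial sums is below $-\delta T$. The maximal form of the Azuma–Hoeffding inequality bounds the probability of this by $e^{-2(\delta T)^2/T}$. ∎

The third lemma transfers this from the thresholds that were tested to the thresholds that matter for $a^*$.

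**Lemma 7.** *If $T\ge8J/\delta^2$, then*
$$\frac1T\sum_{r=1}^T\mathbb E\big[\mathrm{SW}(a^*\mid (g^r)^H)\big]\ \ge\sum_{i\text{ active}}\mathbb E\big[w_i^H(a^*)\,(\bar Y_i-\delta)\big].$$

**Proof.** Condition on $w$, which fixes $a^*$. Consider an agent $i$ with $w^H_i(a^*)>0$, so that $w^H_i(a^*)=\tau_{ik^*}$ for a fixed $k^*\in I_i$. For $k\in I_i$, let $y_k^r$ be the indicator of the event $t_{ik}(w)\le t_{ik}(g^r)$.

The vector $y^r$ is determined before the learner draws its index $k_r$, and the learner is told $y^r_{k_r}=Y_i^r$. Thus Lemma 3 applies and gives
$$\frac1T\sum_r\mathbb E[y^r_{k^*}\mid w]\ \ge\ \mathbb E[\bar Y_i\mid w]-\delta.$$

The alternative $a^*$ is among the first $t_{ik^*}(w)$ alternatives of agent $i$. If $y_{k^*}^r=1$, then it is also among her first $t_{ik^*}(g^r)$, and so $g_i^r(a^*)\ge\tau_{ik^*}>\sigma$. Therefore $(g^r)^H_i(a^*)\ge w_i^H(a^*)\,y^r_{k^*}$. The lemma follows by averaging over $r$, summing over the agents, and taking the expectation over $w$. ∎

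**Proof of Theorem 4.** Fix a prior $\pi$ and run Algorithm 1 with $\sigma=p=0$ and $\Delta=\infty$. Then nobody is interviewed, and $u^H=u$ for every profile $u$. Let $J=K+1$ and
$$T=\big\lceil\delta^{-2}\max\{8J,\ \ln(n/\delta)\}\big\rceil=O(\epsilon^{-3}\log(n/\epsilon)).$$
By Lemma 6, $\Pr[\bar Y_i<\frac12-\delta]\le\delta/n$ for every active agent. Since $w_i(a^*)\le1$, it follows that
$$\mathbb E[w_i(a^*)\,\bar Y_i]\ge\left(\tfrac12-\delta\right)\mathbb E[w_i(a^*)]-\frac\delta n.$$
Inactive agents have only zero values. Lemmas 5 and 7, together with $\mathrm{OPT}(w)\ge1$, now give
$$\mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\left(\tfrac12-2\delta\right)\mathbb E[\mathrm{OPT}(w)]-\delta\ge\left(\tfrac12-3\delta\right)\mathbb E[\mathrm{OPT}(w)].$$
For every $\pi$, the algorithm is a distribution over strategies that ask each agent at most $T$ queries. By Lemma 2, one such distribution satisfies (1) for all $w\in\mathcal W$, and Lemma 1 completes the proof. ∎

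**Remark:** Suppose that each feasible outcome gives each agent a share, such as a bundle of goods or a team, and that each agent cares only about her share and ranks the possible ones. Take the feasible outcomes as the alternatives, breaking ties in the induced rankings arbitrarily. Theorem 4 then gives distortion $2+\epsilon$ with $O(\log n)$ queries per agent, for any finite set of feasible outcomes and any nonnegative values for shares.

### 3.2 Asking $O(\log\log m)$ queries per agent on average

The factor $\log n$ entered the last proof twice: in the number of thresholds, and in making every agent's failure probability $\delta/n$. Interviews remove both occurrences. A small random sample of agents accounts for the low values, which leaves only $O(\log\log m)$ thresholds to test. The few agents whose tests go badly are interviewed, after which every guess about them is correct.

**Theorem 8.** *For every $\epsilon\in(0,1]$, there are a number $\lambda=O\big(\epsilon^{-3}\log(\epsilon^{-1}\log m)\big)$ and a randomized mechanism with distortion at most $2+\epsilon$ such that the following holds in every execution. The mechanism asks one value query per agent and at most $\lambda n$ threshold queries in total, and at most $n/\log m$ agents answer more than $\lambda$ threshold queries.*

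We need a standard sampling estimate.

**Lemma 9.** *Let $u$ be a profile with entries in $[0,\beta]$, where $\beta>0$. Let $R$ contain each agent independently with probability $p>0$, and let $X(a)=\frac1p\sum_{i\in R}u_i(a)$. Then $\mathbb E[X(a)]=\mathrm{SW}(a\mid u)$ for every $a$, and*
$$\mathbb E\Big[\max_a\big(X(a)-2\,\mathrm{SW}(a\mid u)\big)\Big]\le\frac{\beta\ln m}p.$$

**Proof.** The first statement is immediate. Let $\theta=p/\beta$. Since $e^x\le1+2x$ on $[0,1]$,
$$\mathbb E[e^{\theta X(a)}]=\prod_i\big(1+p(e^{u_i(a)/\beta}-1)\big)\le e^{2\theta\,\mathrm{SW}(a\mid u)}.$$
Summing over $a$, we see that the maximum $Z$ in the statement satisfies $\mathbb E[e^{\theta Z}]\le m$. Jensen's inequality gives $\theta\,\mathbb E[Z]\le\ln m$. ∎

**Proof of Theorem 8.** Set
$$p=\frac\delta Q,\qquad M=\frac{\ln m}{\delta p},\qquad\sigma=\frac1M,\qquad J=\lceil\log_{1+\delta}M\rceil,$$
$$T=\big\lceil\delta^{-2}\max\{8J,\ \ln(MQ/\delta)\}\big\rceil,\qquad\Delta=\delta T.$$
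Since $b_i\le1$, we have $|I_i|\le J$. Both $Q$ and $M$ are bounded by polynomials in $\log m$ and $1/\delta$, so $T=O(\epsilon^{-3}\log(\epsilon^{-1}\log m))$.

We give two procedures. The first satisfies (1) when $\mathrm{OPT}(w)\le M$, and the second when $\mathrm{OPT}(w)>M$. The mechanism runs both.

**Case 1: $\mathrm{OPT}(w)\le M$.** Let $\mathcal W'$ be the set of such profiles. If it is empty, the first procedure returns any alternative. Otherwise, fix a prior $\pi$ on $\mathcal W'$ and run Algorithm 1 with the parameters above.

We start with the high values. For an active agent $i$, the sum $\sum_{s\le r}(Y_i^s-\frac12)$ starts at 0 and drops by at most $\frac12$ per round. Once it is below $-\Delta$, she has been interviewed. All later guesses then agree with $w_i$, and so all her later $Y_i^r$ equal 1. Hence, with probability 1,
$$\bar Y_i\ge\frac12-\delta-\frac1{2T}\ge\frac12-2\delta.$$
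Inactive agents have no high values, so Lemma 7 gives
$$\frac1T\sum_r\mathbb E\big[\mathrm{SW}(a^*\mid(g^r)^H)\big]\ge\left(\tfrac12-3\delta\right)\mathbb E\big[\mathrm{SW}(a^*\mid w^H)\big].\tag{3}$$

For the low values, let $X(a)=\frac1p\sum_{i\in R}w_i^L(a)$. This vector is determined by $\mathcal F_1$. By (2), the pairs $(X,g^r)$ and $(X,w)$ therefore have the same distribution. Using Lemma 9 with $\beta=\sigma$, conditionally on $w$, we get
$$\mathbb E\big[X(a^*)-2\,\mathrm{SW}(a^*\mid(g^r)^L)\big]\le\mathbb E\Big[\max_a\big(X(a)-2\,\mathrm{SW}(a\mid w^L)\big)\Big]\le\frac{\sigma\ln m}p=\delta.$$
Also, $R$ is independent of $w$, so $\mathbb E[X(a^*)]=\mathbb E[\mathrm{SW}(a^*\mid w^L)]$. Thus, for every $r$,
$$\mathbb E\big[\mathrm{SW}(a^*\mid(g^r)^L)\big]\ge\tfrac12\,\mathbb E\big[\mathrm{SW}(a^*\mid w^L)\big]-\frac\delta2.\tag{4}$$
Combining (3), (4), Lemma 5 and $\mathrm{OPT}(w)\ge1$, we obtain
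$$\mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\left(\tfrac12-4\delta\right)\mathbb E[\mathrm{OPT}(w)].$$

Next, we enforce the budget. We stop the algorithm and return an arbitrary alternative in either of the following events.

i) The set $R$ has more than $n/Q$ agents, which we check before interviewing them. This event is independent of $w$, and by Markov's inequality it has probability at most $pQ=\delta$. It costs at most $\delta\,\mathbb E[\mathrm{OPT}(w)]$ in expected welfare.

ii) The number of interviews in step 3(c), over all rounds, is about to exceed $n/Q$. By Lemma 6, the unstopped algorithm performs at most $n\delta/(MQ)$ such interviews in expectation, so this event has probability at most $\delta/M$. Since $\mathrm{OPT}(w)\le M$, it costs at most $\delta\le\delta\,\mathbb E[\mathrm{OPT}(w)]$.

The stopped algorithm therefore has expected welfare at least $(\frac12-6\delta)\,\mathbb E[\mathrm{OPT}(w)]$. It is a distribution over strategies that, on every sequence of answers, ask at most $n(T+2)$ queries in total and ask more than $T$ queries of at most $2n/Q$ agents. By Lemma 2, a single distribution over such strategies satisfies (1) for all $w\in\mathcal W'$. This is the first procedure.

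**Case 2: $\mathrm{OPT}(w)>M$.** The second procedure draws a new sample $R$ with probability $p$, interviews it, and returns an alternative $\hat a$ that maximizes $X(a)=\frac1p\sum_{i\in R}w_i(a)$. By Lemma 9 with $\beta=1$,
$$2\,\mathbb E[\mathrm{SW}(\hat a\mid w)]\ge\mathbb E[X(\hat a)]-\frac{\ln m}p\ge\mathbb E[X(a^*)]-\delta M\ge(1-\delta)\,\mathrm{OPT}(w).$$
As before, we stop if $|R|>n/Q$, which costs at most $\delta\,\mathrm{OPT}(w)$. So (1) holds in this case.

Finally, the mechanism learns every agent's rounded value for the two returned alternatives, by binary search over her thresholds. This takes at most $2\lceil\log(K+2)\rceil$ queries per agent. It outputs the alternative with the larger rounded welfare, and so it satisfies (1) for every $w\in\mathcal W$. The query bounds hold with $\lambda=T+3+2\lceil\log(K+2)\rceil$, because $3n/Q\le n/\log m$. ∎

**Remark:** Under the normalizations of [MML21], the value query in Theorem 8 can be dropped. For unit-range valuations, $b_i=1$ is known in advance, and this also applies to Theorem 4. For unit-sum valuations, the top value lies in $[1/m,1]$, and Section 2.1 only needs a number $b_i$ such that the top value lies in $[b_i,(1+\delta)b_i]$. Binary search finds one with $O(\log(\epsilon^{-1}\log m))$ threshold queries.

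## 4 Lower Bounds

We now show that both query bounds are optimal, that Theorem 8 requires randomization, and that the constant 2 cannot be lowered. A value query can simulate a threshold query, so we consider only value queries.

**Theorem 10.** *For every $D\ge1$, there are constants $c_D,\nu_D>0$ such that the following holds whenever $\nu=\min\{n,\log(m/n)\}\ge\nu_D$. Every randomized mechanism with distortion at most $D$ asks, on some instance, at least $c_D\,n\log\nu$ queries in expectation.*

**Proof.** Let $h=\lceil7D\rceil$ and $B=2^h$, and let $\mathbb F$ be the field with $B$ elements. We use a Gilbert–Varshamov construction.

**Claim 1.** *For every integer $d\ge1$ and $s=hd$, there are a matrix $\Gamma\in\mathbb F^{2d\times s}$ and a word $z\in\mathbb F^s$ with the following properties. Any $d$ columns of $\Gamma$ are linearly independent, and $z$ agrees with each word $y\Gamma$, $y\in\mathbb F^{2d}$, in fewer than $4d$ coordinates.*

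*Proof.* Note that $2^s=B^d$. Choose the columns one at a time, each outside the span of every set of at most $d-1$ earlier columns. This excludes at most $2^sB^{d-1}<B^{2d}$ vectors, so a choice always exists. A uniformly random $z$ agrees with some $y\Gamma$ on some set of $4d$ coordinates with probability at most $B^{2d}\cdot2^s\cdot B^{-4d}<1$. ∎

*The alternatives.* Let $\Lambda=\lfloor\log_h(\nu/B)\rfloor$, and take $\nu_D$ large enough that $\Lambda\ge2h$. For each level $\ell\in[\Lambda]$, let $d_\ell=h^{\ell-1}$ and $s_\ell=h^\ell$, and take $\Gamma_\ell$ and $z_\ell$ from Claim 1. Note that $Bs_\ell\le\nu\le n$.

At level $\ell$, form $\lfloor n/(Bs_\ell)\rfloor$ disjoint groups of $Bs_\ell$ agents, called *cells*. Label the agents of each cell by the pairs in $[s_\ell]\times\mathbb F$. A cell $C$ of level $\ell$ has one alternative $(C,y)$ for each $y\in\mathbb F^{2d_\ell}$. Its *supporters* are the $s_\ell$ agents of $C$ with labels $(j,(y\Gamma_\ell)_j)$, where $j\in[s_\ell]$. We write $d_C=d_\ell$.

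There are at most $n$ cells, each with at most $4^{s_\Lambda}\le2^\nu\le m/n$ alternatives. We add alternatives without supporters until there are $m$. Each agent ranks the alternatives she supports first, in increasing order of level, and then all the others. Remaining ties are broken in a fixed way.

*The values.* Each cell $C$ of level $\ell$ has a hidden word $x^C\in\mathbb F^{s_\ell}$. Its agent with label $(j,f)$ values the alternatives of $C$ that she supports at $h^{1-\ell}$ if $x^C_j=f$, and at $h^{-\ell}$ otherwise. Agents have value 0 for alternatives that they do not support. These values are consistent with the rankings for all hidden words. The answer to a query about an alternative of $C$ depends on at most one coordinate of $x^C$, and on no other hidden word.

Let $P_0$ be the distribution in which, independently for each cell, $x^C=z_\ell+y^C\Gamma_\ell$ for a uniformly random $y^C$. By Claim 1 and linearity, $x^C$ then agrees with every $y\Gamma_\ell$ in fewer than $4d_\ell$ coordinates. So every alternative has welfare at most
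$$s_\ell h^{-\ell}+4d_\ell h^{1-\ell}=5.$$
For a cell $C$, let $P_C$ be the same distribution, except that $x^C=y^C\Gamma_\ell$. Under $P_C$, the alternative $(C,y^C)$ is optimal and has welfare $h$, while the alternatives outside $C$ still have welfare at most 5. Under both $P_0$ and $P_C$, any $d_C$ coordinates of $x^C$ are independent and uniform.

*Counting queries.* Consider a mechanism with distortion at most $D$. Let $E_C$ be the event that it asks more than $d_C$ queries about alternatives of $C$, or returns an alternative of $C$. Under $P_C$, its expected welfare is at least $h/D\ge7$ and at most $5+h\,P_C(E_C)$. Hence $P_C(E_C)\ge2/h$.

Fix the mechanism's coins. A complete transcript in which $E_C$ does not occur involves at most $d_C$ coordinates of $x^C$, so it is equally likely under $P_0$ and $P_C$. Summing over these transcripts and averaging over the coins, we get $P_0(E_C)=P_C(E_C)\ge2/h$.

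Let $q$ be the expected number of queries under $P_0$. Each query, and the output, concerns at most one cell. Therefore,
$$q+\max_Cd_C\ \ge\ \sum_Cd_C\,P_0(E_C)\ \ge\ \frac2h\sum_Cd_C.$$
Level $\ell$ has at least $n/(2Bs_\ell)$ cells, so $\sum_Cd_C\ge\Lambda n/(2Bh)$. Also, $\max_Cd_C\le n/(Bh)$. It follows that
$$q\ge\frac n{Bh}\Big(\frac\Lambda h-1\Big)\ge\frac{n\Lambda}{2Bh^2}.$$
Since $B$ and $h$ depend only on $D$, this proves the theorem. ∎

If $n\le\sqrt m$, then $\log(m/n)\ge\frac12\log m$. Theorems 4, 8 and 10 thus give the following.

**Corollary 11.** *Fix $D>2$. For all sufficiently large $n$ and all $m\ge n^2$, the total number of queries that randomized mechanisms need for distortion $D$ is $\Theta(n\log\min\{n,\log m\})$.*

The next theorem is a version of the deterministic lower bounds in [ABFV21, CF24] that counts all queries together. Taking $n=\lfloor\sqrt m\rfloor$ gives the exponential gap in Table 2.

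**Theorem 12.** *Fix $D\ge1$. For all sufficiently large $n$ and all $m\ge n$, every deterministic mechanism with distortion at most $D$ asks $\Omega(n\log n)$ queries on some instance.*

**Proof.** Let $h=\lfloor2D\rfloor+1$ and $\Lambda=\lfloor\log_hn\rfloor$. At each level $\ell\in[\Lambda]$, form $\lfloor n/h^\ell\rfloor$ disjoint groups of $h^\ell$ agents. Each group has one alternative, which its members value at $h^{-\ell}$. This uses at most $n$ alternatives, and all other values are 0. Run the mechanism on this instance. Its output has welfare at most 1.

Suppose that some group's alternative is not the output, and that at least half of the group was not asked about it. Raise the value of these agents for it from $h^{-\ell}$ to $h^{1-\ell}$. The rankings remain consistent and the execution is unchanged. However, the optimal welfare is now at least $h/2>D$, which is a contradiction.

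The groups of each level cover at least $n/2$ agents. So at least $n/4$ queries concern each level that does not contain the output, for a total of at least $(\Lambda-1)n/4$. ∎

**Theorem 13.** *Let $\epsilon\in(0,1)$ and $n=2$. If a randomized mechanism has distortion at most $2-\epsilon$ and always asks at most $q$ queries, then $q\ge\log(\epsilon m/2)$.*

**Proof.** Agent 1 ranks the alternatives as $a_1\succ\dots\succ a_m$, and agent 2 ranks them in reverse. Draw $x$ uniformly from $[m]$. Agent 1 values $a_1,\dots,a_x$ at 1, agent 2 values $a_x,\dots,a_m$ at 1, and all other values are 0. Then $a_x$ has welfare 2, and every other alternative has welfare 1.

All answers are 0 or 1, so for fixed coins the mechanism has at most $2^q$ possible outputs. Its expected welfare is therefore at most $1+2^q/m$. This must be at least $2/(2-\epsilon)\ge1+\epsilon/2$, which gives the bound. ∎

## 5 Discussion

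The cost of eliciting cardinal information changes sharply at distortion 2. Below 2, a mechanism may have to locate a particular position in a ranking, and this takes $\log m$ queries. Above 2, it only needs guesses that reach the right position about half of the time. Threshold queries are enough to produce such guesses, and their number can be bounded without reference to the length of the rankings.

Several questions remain. The mechanism of Theorem 8 asks up to $O(\log^2m)$ queries of a small fraction of the agents, and we do not know whether constant distortion is possible when *every* agent answers $o(\log m)$ queries and $n$ is arbitrary. We also do not know whether Theorem 4 holds for deterministic mechanisms, or what the best dependence on $\epsilon$ is. Finally, Lemma 2 requires solving a very large game, so it would be useful to have explicit polynomial-time mechanisms with the same guarantees.

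## A Missing Proof from Section 2.3

The following argument is standard (see [AB09, BC12]). We include it to make clear that it allows the losses to depend on the past.

**Proof of Lemma 3.** The bound increases with $J$, so we may assume that there are exactly $J$ indices. Let $\eta=\sqrt{2/T}$. For $L\in\mathbb R^J$ and a probability vector $q$, define
$$f_L(q)=\langle q,L\rangle-\frac2\eta\sum_k\sqrt{q_k},\qquad\Phi(L)=\min_qf_L(q).$$
The learner starts with $L^0=0$. In round $r$, it draws $k_r$ from the minimizer $\rho$ of $f_{L^{r-1}}$. It then sets $L^r=L^{r-1}+\hat y$, where $\hat y_k=y^r_k\,\mathbf 1[k=k_r]/\rho_k$.

All entries of $\rho$ are positive, since the square root has infinite slope at 0. By optimality, $L^{r-1}_k-1/(\eta\sqrt{\rho_k})$ is the same for all $k$. Hence, for every probability vector $q$,
$$f_{L^{r-1}}(q)-\Phi(L^{r-1})=\sum_k\frac{(\sqrt{q_k}-\sqrt{\rho_k})^2}{\eta\sqrt{\rho_k}}.$$
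Add $\langle q,\hat y\rangle$ to both sides, and minimize the right-hand side over each $q_k\ge0$ separately. This gives
$$\Phi(L^r)-\Phi(L^{r-1})\ \ge\ \sum_k\frac{\rho_k\hat y_k}{1+\eta\sqrt{\rho_k}\,\hat y_k}\ \ge\ \sum_k\big(\rho_k\hat y_k-\eta\rho_k^{3/2}\hat y_k^2\big)\ \ge\ y^r_{k_r}-\frac\eta{\sqrt{\rho_{k_r}}}.$$

Given the past and $y^r$, the index $k_r$ has distribution $\rho$. So $\hat y_k$ has conditional expectation $y_k^r$, and $1/\sqrt{\rho_{k_r}}$ has conditional expectation $\sum_k\sqrt{\rho_k}\le\sqrt J$. Moreover, $\Phi(0)=-2\sqrt J/\eta$, and $\Phi(L^T)\le L_k^T$ for every $k$. Summing over the rounds and taking expectations, we obtain
$$\mathbb E\Big[\sum_ry^r_{k_r}\Big]-\mathbb E\Big[\sum_ry^r_k\Big]\le\frac{2\sqrt J}\eta+\eta T\sqrt J=\sqrt{8JT}.\qquad∎$$
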